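\documentclass{amsart}

\DeclareMathOperator{\ic}{ic}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{A proof of Trotter's conjecture on the interval count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The interval count of an interval graph or order is the least number of
distinct lengths needed to represent it. In 1982 Leibowitz, Assmann and Peck
found that deleting one vertex can lower the interval count by $2$, and Trotter
later conjectured that the loss can be arbitrarily large. We prove this
conjecture, both for graphs and for orders. For graphs, one deletion can take
the interval count from any $k\geq 2$ to $2$. For orders, it can take it from
$2k$ to $k$. The latter is best possible when the deleted point is minimal or
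maximal, and the ratio is never more than $3$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Interval count of graphs}
All graphs and posets in this paper are finite. A \emph{representation} of a
graph $G$ assigns a closed real interval $[l(v),r(v)]$ to each vertex $v$, so
that two vertices are adjacent exactly when their intervals meet. A graph with
a representation is an \emph{interval graph}. When a representation is fixed,
we write $|v|=r(v)-l(v)$.

\begin{definition}
The \emph{interval count} $\ic(G)$ of an interval graph $G$ is the least number
of distinct lengths in a representation of $G$.
\end{definition}

We allow intervals of length $0$. This does not affect the count, because all
right endpoints can be moved to the right by the same small amount.

The parameter goes back to Graham. By a theorem of Roberts \cite{Rob-69}, an
interval graph has interval count $1$ if and only if it has no induced
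$K_{1,3}$. Larger values are far less understood. We refer to the book of
Fishburn \cite{Fis-85} and to the survey of Cerioli, Oliveira and Szwarcfiter
\cite{COS-12}.

\subsection{Removing a vertex}
Graham conjectured that $\ic(G)\leq\ic(G-x)+1$ for every vertex $x$ of an
interval graph $G$. Leibowitz, Assmann and Peck proved the first case of this
conjecture and refuted the general statement.

\begin{theorem}[\cite{LAP-82}]\label{thm:lap}
If $G$ is an interval graph and $\ic(G-x)=1$, then $\ic(G)\leq 2$. On the other
hand, there are interval graphs $G$ with a vertex $x$ such that
$\ic(G)\geq\ic(G-x)+2$.
\end{theorem}

Trotter \cite{Tro-88} expected that no constant would repair Graham's
inequality; see \cite{COS-12} for this attribution.

\begin{conjecture}[Trotter]\label{conj:trotter}
For every integer $c$ there is an interval graph $G$ with a vertex $x$ such
that $\ic(G)\geq\ic(G-x)+c$.
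\end{conjecture}

As far as we know, the case $c=2$ given by Theorem~\ref{thm:lap} has remained
the best result. It is the one reported, for example, by Klav\'{\i}k, Otachi
and \v{S}ejnoha \cite{KOS-19}. In Section~\ref{sec:graphs} we prove
Conjecture~\ref{conj:trotter} in its strongest form: $\ic(G)$ can be
arbitrarily large while $\ic(G-x)=2$.

\subsection{Interval orders}
A \emph{representation} of a poset $P$ assigns a closed interval $[l(v),r(v)]$
to each point $v$, so that $u<v$ exactly when $r(u)<l(v)$. A poset with a
representation is an \emph{interval order}, and its interval count $\ic(P)$ is
defined in the same way as for graphs.

The question behind Conjecture~\ref{conj:trotter} is more delicate for orders.
In our graph example, the vertex $x$ dictates which of two disjoint intervals
comes first. In an order, $P-x$ already holds this information. Indeed, we show
in Section~\ref{sec:orders} that $\ic(P)\leq 3\ic(P-x)$ for every point $x$,
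and that $\ic(P)\leq 2\ic(P-x)$ if $x$ is minimal or maximal. We then show that
the second inequality is attained for every value of $\ic(P-x)$. Hence
Conjecture~\ref{conj:trotter} holds for interval orders too.

\section{Removing a vertex from an interval graph}\label{sec:graphs}

We combine two known objects. One is the nested chain of intervals separated by
single points, which is the usual way to force many lengths (see
\cite{Fis-85}). The other is the representation of a threshold graph with two
lengths (see \cite{LAP-82}).

\begin{theorem}\label{thm:graphs}
For every $k\geq 2$ there is an interval graph $G$ on $3k$ vertices, with a
vertex $x$, such that $\ic(G)=k$ and $\ic(G-x)=2$.
\end{theorem}

\begin{proof}
Let $G$ be the intersection graph of the intervals
\begin{gather*}
u_j=[-j,j]\quad(0\leq j\leq k-1),\qquad x=[0,2k-2],\\
a_j=\{-j\}\quad(1\leq j\leq k-1),\qquad b_j=\{j\}\quad(1\leq j\leq k).
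\end{gather*}
Their lengths are $0,2,\ldots,2k-2$, so $\ic(G)\leq k$. The vertex $x$ is
adjacent to every $u_j$ and every $b_j$, and to no $a_j$.

In $G-x$ the vertices $u_j$ form a clique, the other vertices form an
independent set, and $u_j$ is adjacent to $a_i$ or $b_i$ exactly when
$i\leq j$. Therefore
\[
u_j\mapsto[2j+1-2k,\,2j+1],\qquad a_i\mapsto\{2i\},\qquad b_i\mapsto\{2i+1\}
\]
is a representation of $G-x$ with two lengths. In any representation of $G-x$,
the intervals of $u_0,a_1,b_1$ are pairwise disjoint and meet the interval of
$u_1$. The middle one of the three is then strictly shorter than $u_1$. Hence
$\ic(G-x)=2$.

Now fix any representation of $G$, and identify the vertices with their
intervals in it. We claim that $|u_{j-1}|<|u_j|$ for $2\leq j\leq k-1$.

The intervals $u_j$ and $b_k$ are disjoint, so after a reflection we may assume
that $b_k$ lies to the right of $u_j$. The three intervals $a_j,b_j,u_{j-1}$
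are pairwise disjoint. Each of them meets $u_j$ and misses $b_k$, so each lies
to the left of $b_k$. If $a_j$ were not the leftmost of the three, it would lie
between two intervals that meet $x$, and so it would meet $x$. Thus $a_j$ is
the leftmost. If $u_{j-1}$ were the rightmost, it would lie between $b_j$ and
$b_k$, and so it would be contained in $x$. This is impossible, because
$a_{j-1}$ meets $u_{j-1}$ and misses $x$. So $u_{j-1}$ is the middle one. It
therefore lies in the interior of $u_j$, which proves the claim.

We have $|u_1|<\cdots<|u_{k-1}|$, and we saw that some interval is shorter than
$u_1$. This shows $\ic(G)\geq k$.
\end{proof}

Note that by Theorem~\ref{thm:lap} the value $2$ cannot be replaced by $1$ when
$k\geq 3$. The number of vertices also appears to be nearly optimal. Fishburn
conjectured that an interval order with interval count at least $k$ has at
least $3k-2$ points (see \cite{Fis-85,FMOS-22}), and this would imply the same
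bound for graphs.

\section{Removing a point from an interval order}\label{sec:orders}

We begin with the upper bound. Its proof stretches a representation at two
places. Stretching is a standard operation on representations; see
\cite{BKL-24} for the polyhedral setting.

\begin{lemma}\label{lemma:upper}
Let $P$ be an interval order on at least $2$ points, and let $x\in P$. Then
$\ic(P)\leq 3\ic(P-x)$. If $x$ is minimal or maximal, then
$\ic(P)\leq 2\ic(P-x)$.
\end{lemma}

\begin{proof}
Take a representation $[l(v),r(v)]$ of $P-x$ whose set of lengths $\Lambda$ has
$\ic(P-x)$ elements. After a translation, all its endpoints lie in an open
interval $(0,M)$. Take also any representation $[l_0(v),r_0(v)]$ of $P$. Define
a nondecreasing function $\varphi$ on the real line by
\[
\varphi(z)=
\begin{cases}
0&\text{if }z<l_0(x),\\
1&\text{if }l_0(x)\leq z\leq r_0(x),\\
2&\text{if }z>r_0(x).
\end{cases}
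\]
For $v\neq x$ let
\[
l'(v)=l(v)+2M\varphi(l_0(v)),\qquad r'(v)=r(v)+2M\varphi(r_0(v)).
\]

Let $u,v\in P-x$. If $u<v$, then $r(u)<l(v)$ and $r_0(u)<l_0(v)$, so
$r'(u)<l'(v)$. Otherwise, including the case $u=v$, we have $r(u)\geq l(v)$ and
$r_0(u)\geq l_0(v)$, so $r'(u)\geq l'(v)$. Hence the intervals $[l'(v),r'(v)]$
represent $P-x$.

Choose $\lambda\in\Lambda$, so that $0\leq\lambda<M$, and assign the interval
$[M,3M+\lambda]$ to $x$. If $v<x$, then $r'(v)<M$, and otherwise $r'(v)>2M$. If
$v>x$, then $l'(v)>4M$, and otherwise $l'(v)<3M$. So we have a representation
of $P$. All its lengths belong to $\Lambda+\{0,2M,4M\}$, which proves the first
statement.

If $x$ is maximal, we may choose $r_0(x)$ larger than all other endpoints of
the second representation. Then $\varphi$ is at most $1$ on those endpoints,
and all lengths belong to $\Lambda+\{0,2M\}$. The case of a minimal point
follows by reflection.
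\end{proof}

Next we construct the examples. Fix $k\geq 1$, and let
\[
d_i=(10k)^i\quad(1\leq i\leq k),\qquad N=(10k)^{k+1},\qquad
N_i=N+i(k+1)\quad(1\leq i\leq k+1).
\]
For $1\leq i\leq k$, \emph{class $i$} consists of all intervals
$[a,a+d_i]\subseteq[-2N,2N]$ with $a$ an integer, together with one additional
interval
\[
s_i=[1-d_i,0].
\]
We write $t_i$ for the member $[-d_i,0]$ of class $i$. Let $Q$ be the interval
order formed by the intervals of all $k$ classes.

Replacing every $s_i$ by $[\frac12-d_i,\frac12]$ does not change the order, and
it leaves only the lengths $d_1,\ldots,d_k$. Thus
\begin{equation}\label{eq:Q}
\ic(Q)\leq k.
\end{equation}
The order is also unchanged if we instead keep every $s_i$ and replace every
$t_i$ by $[-d_i,\frac12]$. To this last representation we add the interval
$x=[\frac12,2N]$, and we call the resulting interval order $P$. Then $P-x=Q$,
and $x$ is maximal. Moreover, $s_i<x$ and $t_i$ is incomparable to $x$, for
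every $i$.

From now on, $[a,b]$ denotes a point of $Q$, and $l(v)$, $r(v)$ and $|v|$ refer
to an arbitrary representation. If $v=[a,b]$, we say that $l(v)$ has
\emph{label} $a$ and that $r(v)$ has \emph{label} $b$. The following lemma says
that every representation respects the labels.

\begin{lemma}\label{lemma:labels}
Let $v=[a,b]\in Q$ with $[a,b]\subseteq[-N_{k+1},N_{k+1}]$. In every
representation of $Q$, each endpoint whose label is strictly between $a$ and
$b$ lies strictly between $l(v)$ and $r(v)$.
\end{lemma}

\begin{proof}
Let $c$ be an integer with $-N_{k+1}\leq c\leq N_{k+1}$. We show that every
endpoint with label at most $c$ is less than every endpoint with label at least
$c+1$. The lemma follows by taking $c=a$ and $c=b-1$.

Since $N_{k+1}+d_1+1\leq 2N$, both $y=[c-d_1,c]$ and $z=[c+1,c+1+d_1]$ belong
to $Q$. If $l(u)$ has label at most $c$, then $y\not<u$, so $l(u)\leq r(y)$. If
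$r(w)$ has label at least $c+1$, then $w\not<z$, so $r(w)\geq l(z)$. It is
therefore enough to compare a right endpoint $r(u)$ with label at most $c$ and
a left endpoint $l(w)$ with label at least $c+1$. In that case $u<w$, so
$r(u)<l(w)$.
\end{proof}

The point $x$ forces $t_i$ to be longer than $s_i$, so every class needs two
lengths. The difficulty is that different classes might share lengths. We show
that a class can only reach the lengths of the next class if two endpoints with
nearly equal labels are far apart, and that such a jump produces enough new
lengths by itself. An earlier construction in which many lengths are forced by
more than nesting is that of Fishburn \cite[Chapter~9]{Fis-85}.

\begin{theorem}\label{thm:orders}
For every $k\geq 1$ there is an interval order $P$, with a maximal point $x$,
such that $\ic(P)=2k$ and $\ic(P-x)=k$.
\end{theorem}

\begin{proof}
Let $P$, $Q$ and $x$ be as above. By Lemma~\ref{lemma:upper} and
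(\ref{eq:Q}), we have $\ic(P)\leq 2\ic(Q)\leq 2k$. So both equalities follow
once we prove $\ic(P)\geq 2k$.

Suppose that $P$ has a representation with at most $2k-1$ lengths. We may
assume that they are all positive. Lemma~\ref{lemma:labels} gives
$l(t_i)<l(s_i)$, and the relations with $x$ give $r(s_i)<l(x)\leq r(t_i)$.
Hence
\begin{equation}\label{eq:split}
|s_i|<|t_i|\qquad(1\leq i\leq k).
\end{equation}

Let $W_i$ be the set of members of class $i$ that are contained in
$[-N_i,N_i]$, and let $m_i=\min\{|v|:v\in W_i\}$. Both $s_i$ and $t_i$ belong
to $W_i$. We claim that
\begin{equation}\label{eq:scales}
m_{i+1}>4km_i\quad(1\leq i<k),\qquad\text{and}\qquad |x|>4km_k.
\end{equation}

Let $v=[a,b]\in W_{i+1}$. The length of $[a,b]\cap[-N_i,N_i]$ is at least
\[
d_{i+1}-1-2(k+1)\geq 4k(d_i+1)+1.
\]
So the interior of $[a,b]$ contains $4k$ pairwise disjoint members of $W_i$.
They form a chain, so their intervals in our representation are pairwise
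disjoint. By Lemma~\ref{lemma:labels} these intervals lie strictly between
$l(v)$ and $r(v)$. Thus $|v|>4km_i$, which gives the first inequality. For the
second, we have $(4k+1)(d_k+1)\leq N$, so there is a chain
$t_1<y_1<\cdots<y_{4k+1}$ with every $y_j$ in $W_k$. Since $t_1\not<x$ and
$x\not<y_{4k+1}$, we have $l(x)\leq r(t_1)$ and $r(x)\geq l(y_{4k+1})$. Hence
the intervals of $y_1,\ldots,y_{4k}$ lie strictly between $l(x)$ and $r(x)$.
This proves (\ref{eq:scales}).

Call an index $i$ \emph{tame} if $|v|\leq 4km_i$ for all $v\in W_i$. If every
index were tame, then (\ref{eq:split}) and (\ref{eq:scales}) would give $2k$
different lengths
\[
|s_1|<|t_1|<|s_2|<|t_2|<\cdots<|s_k|<|t_k|.
\]
So some index is not tame. Let $i$ be the largest such index.

We first find a jump in $W_i$. At most $2k-2$ lengths are different from $m_i$.
Therefore one of the $2k-1$ disjoint ranges
\[
\bigl((2j-1)m_i,\,(2j+1)m_i\bigr],\qquad 1\leq j\leq 2k-1,
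\]
contains no length of the representation. Some member of $W_i$ has length
$m_i$, which is below this range. Since $i$ is not tame, some member of $W_i$
has length above it. List the members $[a,a+d_i]$ of $W_i$ in increasing order
of $a$, and insert $s_i$ directly after $t_i$. For neighbors in this list, the
left labels differ by at most $1$, and so do the right labels. There are
neighbors $u$ and $v$ with $|u|$ below the empty range and $|v|$ above it. Then
\[
\bigl(r(v)-r(u)\bigr)+\bigl(l(u)-l(v)\bigr)=|v|-|u|>2m_i,
\]
so one of the two terms on the left exceeds $m_i$. We conclude that there are
two endpoints at distance more than $m_i$ whose labels both lie in $\{c,c+1\}$,
for some integer $c$ with $-N_i\leq c\leq N_i$.

Now we build a nested sequence around the jump. Let $C_0=[c,c+1]$. For
$j=1,\ldots,k$, choose a member $C_j$ of class $j$ that contains $C_{j-1}$ in
its interior and satisfies
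\[
C_j\subseteq[-N_i-1-j,\,N_i+1+j].
\]
To find it, extend $C_{j-1}$ by $1$ at both ends, and then extend the result
within the displayed range until its length is $d_j$. Every $C_j$ is contained
in $[-N_{i+1},N_{i+1}]$, so Lemma~\ref{lemma:labels} applies to it. It shows
that the interval of $C_1$ contains the two distant endpoints, and that the
interval of $C_j$ contains that of $C_{j-1}$ in its interior for $j\geq 2$.
Together with (\ref{eq:scales}), this gives
\begin{equation}\label{eq:chain}
m_1<\cdots<m_i<|C_1|<\cdots<|C_k|.
\end{equation}

If $i=k$, then (\ref{eq:chain}) lists $2k$ different lengths, a contradiction.
Let $i<k$. Then $C_{i+1}\in W_{i+1}$, and the indices $i+1,\ldots,k$ are tame.
In particular $|C_{i+1}|\leq 4km_{i+1}$. By (\ref{eq:split}),
(\ref{eq:scales}) and (\ref{eq:chain}),
\begin{multline*}
m_1<\cdots<m_i<|C_1|<\cdots<|C_{i+1}|\\
<|s_{i+2}|<|t_{i+2}|<\cdots<|s_k|<|t_k|<|x|,
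\end{multline*}
where the terms $|s_j|$ and $|t_j|$ are absent if $i=k-1$. These are
\[
i+(i+1)+2(k-i-1)+1=2k
\]
different lengths, which is again a contradiction.
\end{proof}

Note that Lemma~\ref{lemma:upper} and Theorem~\ref{thm:orders} determine
exactly how large $\ic(P)$ can be when $\ic(P-x)=k$ and $x$ is minimal or
maximal. For an unrestricted point $x$ they place the largest value between
$2k$ and $3k$, and we do not know its exact value.

\begin{thebibliography}{9}

\bibitem{BKL-24}
C.~Bir\'o, A.~E. K\'ezdy, and J.~Lehel, \emph{The length polyhedron of an
interval order}, arXiv:2410.21468, 2024.

\bibitem{COS-12}
M.~R. Cerioli, F.~de~S. Oliveira, and J.~L. Szwarcfiter, \emph{The interval
count of interval graphs and orders: a short survey}, J. Braz. Comput. Soc.
\textbf{18} (2012), 103--112.

\bibitem{Fis-85}
P.~C. Fishburn, \emph{Interval orders and interval graphs: a study of partially
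ordered sets}, Wiley, New York, 1985.

\bibitem{FMOS-22}
M.~C. Francis, L.~S. Medeiros, F.~S. Oliveira, and J.~L. Szwarcfiter, \emph{On
subclasses of interval count two and on Fishburn's conjecture}, Discrete Appl.
Math. \textbf{323} (2022), 236--251.

\bibitem{KOS-19}
P.~Klav\'{\i}k, Y.~Otachi, and J.~\v{S}ejnoha, \emph{On the classes of interval
graphs of limited nesting and count of lengths}, Algorithmica \textbf{81}
(2019), 1490--1511.

\bibitem{LAP-82}
R.~Leibowitz, S.~F. Assmann, and G.~W. Peck, \emph{The interval count of a
graph}, SIAM J. Algebraic Discrete Methods \textbf{3} (1982), 485--494.

\bibitem{Rob-69}
F.~S. Roberts, \emph{Indifference graphs}, Proof Techniques in Graph Theory,
Academic Press, New York, 1969, pp.~139--146.

\bibitem{Tro-88}
W.~T. Trotter, \emph{Interval graphs, interval orders, and their
generalizations}, Applications of Discrete Mathematics, SIAM, Philadelphia,
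1988, pp.~45--58.

\end{thebibliography}

\end{document}
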